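\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\title{Global stability of the Lotka reactions with generalized mass-action kinetics for given rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study global asymptotic stability of the positive equilibrium of the Lotka reactions for arbitrary real kinetic orders and arbitrary given rate constants. We determine the kinetic orders for which global stability is possible, and we show that it is governed by a single threshold for one ratio of the rate constants. Outside one region of kinetic orders, we give the threshold in closed form. Inside this region no closed form exists: the set of globally stable systems is not definable in the real exponential field.

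\smallskip\noindent
\textbf{Keywords:} power-law kinetics, S-system, global stability, rotated vector field, Dulac function
\end{abstract}

\section{Introduction}

Lotka's chain of reactions $\mathsf S\to\mathsf X\to\mathsf Y\to\mathsf P$, with two autocatalytic steps, leads to the Lotka-Volterra equations \cite{L10,L20}. Its version with power-law rates goes back to Farkas and Noszticzius \cite{FN} and Dancs\'o et al.\ \cite{DFFS}, who studied local stability and first integrals.

Boros, Hofbauer, and M\"uller \cite{BHM} found the kinetic orders for which the equilibrium is globally stable for \emph{all} rate constants. For \emph{given} rate constants, they settled a subfamily with two exponents and all rate constants equal to one. The first result was extended to planar S-systems in \cite{BHMR2}. Boros and Hofbauer \cite{BH} characterized permanence of these systems, up to a marginal case. They also showed that permanence is equivalent to global stability unless the diagonal entries of the Jacobian matrix have opposite signs. If they do, stability depends on the rate constants, and several limit cycles can coexist \cite{BHMR1,BH}. The difficulty of locating the coefficients that give limit cycles is also pointed out in \cite{CGP}.

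Our main result covers this remaining case, for all exponents and all rate constants. We show that global stability, if possible at all, is lost at exactly one value of a ratio $\kappa$ of the rate constants. The reason is that the systems form a rotated family in the sense of Duff \cite{D} after a $\kappa$-dependent change of variables, of the kind Filippov \cite{F} used for Li\'enard equations.

One would like to have an explicit criterion for all parameters, as in \cite{BHM}. We give one outside a single region of exponents, and we prove that none exists inside. Indeed, the digamma function can be recovered from the threshold. This is a global counterpart of Arnold's theorem on the algebraic unsolvability of the local stability problem \cite{A}.

Section 2 brings the ODE into a normal form. Section 3 states the results, and Section 4 contains the proofs.

\section{Lotka-Volterra schemes in normal form}

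As in \cite{BHM}, we consider on the positive quadrant the ODE
\begin{equation}\label{ode}
\dot x=k_1x^{\alpha_1}y^{\beta_1}-k_2x^{\alpha_2}y^{\beta_2},\qquad
\dot y=k_3x^{\alpha_2}y^{\beta_2}-k_4x^{\alpha_3}y^{\beta_3},
\end{equation}
with $k\in\R^4_+$ and real exponents. Let $a_i=\alpha_i-\alpha_2$ and $b_i=\beta_i-\beta_2$ for $i=1,3$, and assume $\det C=a_1b_3-a_3b_1\ne0$. There is a unique positive equilibrium $(x^*,y^*)$. It is \emph{globally stable} if it is Lyapunov stable and attracts all positive solutions. After scaling, \eqref{ode} is orbitally equivalent to
\begin{equation}\label{odeK}
\dot x=x^{a_1}y^{b_1}-1,\qquad \dot y=K(1-x^{a_3}y^{b_3}),\qquad K=\frac{k_3\,x^*}{k_2\,y^*}.
\end{equation}
If $\det C>0$, the equilibrium is a saddle. If $\det C<0$ and $a_1b_3\le0$, global stability does not depend on $k$. It holds if and only if
\[
a_1<0<b_3,\quad\text{or}\quad a_1<0=b_3,\ a_3<0,\ b_1\le-1,\quad\text{or}\quad a_1=0<b_3,\ a_3\le-1,\ b_1<0,
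\]
see \cite[Theorem 5 and Section 4.3]{BHM} and \cite[Section 3]{BH}.

It remains to consider $D=-\det C>0$ and $a_1b_3>0$. Let
\[
\theta=\sqrt{\frac{a_1b_3}{a_3b_1}}\in(0,1),\qquad \lambda=\frac{a_3+b_3}{D},\qquad \mu=\frac{a_1+b_1}{D},
\]
and let $w_i=a_i\ln x+b_i\ln y$. Multiplying \eqref{odeK} by $x\e^{\lambda w_1}=y\e^{\mu w_3}$ gives
\begin{equation}\label{sep}
(\ln x)^{\cdot}=\e^{\lambda w_1}(\e^{w_1}-1),\qquad (\ln y)^{\cdot}=-K\e^{\mu w_3}(\e^{w_3}-1).
\end{equation}
We define $\kappa>0$, coordinates $\xi,\eta$, and intervals $\cI=[-q,p]$ and $\cJ=[-s,r]$ by the following table, where $c\,[t,t+1]$ is the interval with endpoints $ct$ and $c(t+1)$.
\[
\begin{array}{c|cccc}
 & \kappa & (w_1,w_3) & \cI & \cJ\\ \hline
a_1,b_3>0 & Kb_3/a_1 & (a_1\xi,\ \theta a_3\eta) & a_1[\lambda,\lambda+1] & \theta a_3[\mu,\mu+1]\\
a_1,b_3<0 & a_1/(Kb_3) & (\theta b_1\eta,\ b_3\xi) & b_3[\mu,\mu+1] & \theta b_1[\lambda,\lambda+1]
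\end{array}
\]
Up to a constant positive factor, \eqref{sep} becomes the ODE on $\R^2$
\begin{equation}\label{nf}
\begin{aligned}\dot\xi&=\theta G(\xi)-\kappa F(\eta),\\ \dot\eta&=G(\xi)-\theta\kappa F(\eta),\end{aligned}
\qquad G(\xi)=\frac{\e^{p\xi}-\e^{-q\xi}}{p+q},\quad F(\eta)=\frac{\e^{r\eta}-\e^{-s\eta}}{r+s}.
\end{equation}
Here $p+q>0$ and $r+s>0$. The numbers $\theta,p,q,r,s$ depend only on the exponents, and the rate constants enter only through $\kappa$. At the origin, the Jacobian matrix has determinant $\kappa(1-\theta^2)>0$ and trace $\theta(1-\kappa)$. So the origin is repelling for $\kappa<1$ and asymptotically stable for $\kappa>1$.

The family \eqref{nf} has two symmetries. The \emph{half-turn} $(\xi,\eta)\mapsto(-\xi,-\eta)$ interchanges $(p,r)$ and $(q,s)$. The \emph{reversal}, which swaps $\xi$ and $\eta$ and reverses time, replaces $(p,q,r,s,\kappa)$ by $(r,s,p,q,1/\kappa)$, up to a constant factor.

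\section{Main results}

We call the exponents \emph{admissible} if
\begin{equation}\label{A1}
r\ge\max(0,\theta p),\qquad s\ge\max(0,\theta q),\qquad pq\le rs,
\end{equation}
and neither of the two exceptional cases
\begin{equation}\label{A2}
(r,q)=\theta\,(p,s),\ \ p>s>0,\qquad\qquad (s,p)=\theta\,(q,r),\ \ q>r>0
\end{equation}
occurs.

\begin{thm}\label{main}
For the ODE \eqref{ode}, assume $\det C<0$ and $a_1b_3>0$. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item If the exponents are not admissible, the equilibrium is not globally stable for any $k$.
\item If they are admissible and $pq\le0$, the equilibrium is globally stable if and only if
\[
\begin{array}{ll}
\kappa\ge1, &\text{in case } r,s>0,\\
\kappa\ge1\text{ and }\kappa>\theta s\,|p|^{|p|/(p+q)}\,q^{-q/(p+q)}, &\text{in case } r=0>p,\\
\kappa>1\text{ and }\kappa\ge\theta s/q, &\text{in case } r=0=p.
\end{array}
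\]
In case $s=0$, interchange $(p,r)$ and $(q,s)$.
\item If they are admissible and $pq>0$, the number
\[
\kappa^*=\sup\big(\{1\}\cup\{\kappa>0: \text{\eqref{nf} has a periodic orbit}\}\big)
\]
is finite. The equilibrium is globally stable for $\kappa>\kappa^*$ and not globally stable for $\kappa<\kappa^*$. For $\kappa=\kappa^*$, it is globally stable if and only if there is no periodic orbit.
\end{enumerate}
\end{thm}

In terms of the original exponents, \eqref{A1} reads
\begin{equation}\label{A1'}
\begin{array}{ll}
a_3\le-1,\quad a_1\le1,\quad \det C\le a_1+b_1\le0,\quad d_1\le0, &\text{if } a_1,b_3>0,\\
b_1\le b_3-1,\quad \det C\le a_3+b_3,\quad d_1\le0, &\text{if } a_1,b_3<0,
\end{array}
\end{equation}
where $d_1=a_3[(1+a_3-a_1)b_1b_3-a_1a_3(1+b_1-b_3)]$ is the expression for the first focal value in \cite{BHM}. Indeed, the first two conditions in \eqref{A1} say that $0\in\cJ$ and $\theta\cI\subseteq\cJ$. To evaluate them, use $a_1\lambda=a_3\mu-1$ and $b_3\mu=b_1\lambda-1$. Further, $rs-pq$ equals $-a_1d_1/(a_3b_1D)$ in the first case and $b_3d_1/(a_3^2D)$ in the second.

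\medskip\noindent\textbf{Remark.}
Every planar S-system with a nondegenerate positive equilibrium takes the form \eqref{sep}, for some $\lambda$ and $\mu$, after scaling and division by a monomial. Hence Theorem \ref{main} applies to all planar S-systems whose Jacobian matrix has positive determinant and diagonal entries of opposite signs. Condition \eqref{A1} and the bounds in (ii) other than $1$ correspond to the permanence conditions in \cite{BH}, and Lemmas \ref{escape} and \ref{large} below overlap with results there. We give independent proofs, since we need estimates that are uniform in $k$ and include the marginal case $pq=rs$.

\medskip
As a first consequence, the global statement in \cite[Theorem 7]{BHM} extends to all rate constants.

\begin{cor}\label{cor}
The positive equilibrium of $\dot x=k_1x^\alpha-k_2xy^\beta$, $\dot y=k_3xy^\beta-k_4y$ with $\alpha\beta-\alpha+1\ne0$ is globally stable if and only if $\alpha\beta-\alpha+1>0$ and either
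\begin{itemize}
\item $\alpha\le1$, $\beta\le1$, and $(\alpha,\beta)\ne(1,1)$, or
\item $0<\alpha-1\le\beta<1$ and $K(1-\beta)\ge\alpha-1$.
\end{itemize}
\end{cor}

Next, we turn to case (iii). On a set of exponents with non-empty interior, the threshold is the Andronov-Hopf value.

\begin{prop}\label{one}
Assume that the exponents are admissible and $pq>0$. Let $\nu_+=\min(\frac rp,\frac sq)$ and $\nu_-=\min(\frac sp,\frac rq)$. Then $\kappa^*=1$ if
\[
\nu_+\nu_-+\theta(\nu_+-\nu_-)\ge1\qquad\text{or}\qquad |p-q|=|r-s|.
\]
The first condition holds, for example, if $\max(p,q)\le\min(r,s)$.
\end{prop}

On the other hand, $\kappa^*$ can be arbitrarily large. Fix $0<n<m<1$, and let $\Delta=1-mn$ and $\chi(t)=\int_0^1\frac{1-\tau^t}{1-\tau}\,\dd\tau$. For $T>0$, let
\begin{gather*}
A_0=\frac1{(1-m)(1-\e^{-T})},\qquad B_0=\frac m{n(1-n)T},\qquad f(T)=\frac{(1-m)\ln B_0-(1-n)\ln A_0}{\Delta},\\
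g(T)=\frac{f(T)-\ln B_0}{\Delta}+\frac{1-m}{n\Delta}\Big(1-\frac1T\ln\frac{mA_0}{nB_0}\Big)+\frac{(1-m)(1-n)}{\Delta}\big(B_0\chi(n)-A_0\chi(m)\big).
\end{gather*}
The function $f$ attains its maximum only at the root $T^*$ of $T/(\e^T-1)=(1-m)/(1-n)$.

\begin{thm}\label{asy}
For small $\eps>0$, the exponents $(a_1,b_1,a_3,b_3)=(m,\eps-1,-1,n)$ are admissible with $pq>0$. As $\eps\to0$, the threshold $K^*=m\kappa^*/n$ satisfies
\[
\ln K^*=\frac{m-n+\eps}{\Delta-\eps}\,\ln\frac1\eps+f(T^*)+\eps\,g(T^*)+o(\eps).
\]
\end{thm}

Finally, we show that Theorem \ref{main} (iii) cannot be made explicit. A set is \emph{definable in $\R_{\exp}$} if it is described by a finite formula built from real constants, $+$, $\times$, $<$, $\exp$, logical connectives, and quantifiers over $\R$. This allows logarithms, real powers, and solutions of equations in these functions. All conditions in \eqref{A1}, \eqref{A2}, and Theorem \ref{main} (ii) are of this kind.

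\begin{thm}\label{undef}
The set of all $(a_1,b_1,a_3,b_3,K)$ for which the equilibrium of \eqref{odeK} is globally stable is not definable in $\R_{\exp}$. Neither is its intersection with the open set $\{a_3<-1<b_1\}$.
\end{thm}

We leave open for exactly which exponents in case (iii) one has $\kappa^*=1$.

\section{Proofs}

We write $\xi=\theta u-v$ and $\eta=u-\theta v$, so that \eqref{nf} becomes $\dot u=G(\xi)$, $\dot v=\kappa F(\eta)$. The functions $G$ and $F$ have the signs of their arguments. Hence $u$ and $v$ are monotonic in each quadrant of the $(\xi,\eta)$-plane, and solutions cross the half-axes anti-clockwise.

\subsection{Escaping solutions and turns}

A solution \emph{escapes} if it is unbounded forward in time and eventually stays in one quadrant. This never happens in the second or fourth quadrant. There, $|\eta|$ decreases and $|\dd\xi/\dd\eta|\le1/\theta$. The next lemma treats the first quadrant, and the third follows by the half-turn.

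\begin{lem}\label{escape}
\begin{enumerate}[\rm(a)]
\item Assume $r<\max(0,\theta p)$, or assume $r=0\ge p$ and $\theta sG(\xi)\ge\kappa$ for some $\xi$. Then the origin is not globally stable.
\item Assume $r\ge\theta p$. Further, assume $r>0$, or $r=0$, $\kappa\ge1$, and $\theta sG<\kappa$ on $\R$. Then no solution escapes in the first quadrant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We find a non-empty, closed, forward invariant set that omits the origin.

If $r<\theta p$, take $\{\xi\ge1,\ \eta\ge1,\ p\xi-r\eta\ge L\}$ with $L$ large. On this set $G/F$ is large, so the direction of the flow is close to $(\theta,1)$. Hence $\xi$, $\eta$, and $p\xi-r\eta$ increase.

Now let $\theta p\le r\le0$. If $p=0$, then $r=0$ and $F<1/s$. Take $\{\xi\ge\xi_1,\ \eta\ge0\}$, where $\theta sG(\xi_1)\ge\kappa$. If $p<0$, then $G$ has its maximum at some $\xi_1>0$ and decreases afterwards. By assumption, there is $\eta_1>0$ with $\theta G(\xi_1)>\kappa F(\eta)$ for $\eta\ge\eta_1$. Take $\{\xi\ge\xi_1,\ \eta\ge\eta_1,\ G\ge\theta\kappa F\}$. On this set $\dot\eta\ge0$, and $\dot\xi>0$ where $\xi=\xi_1$. Where $G=\theta\kappa F$, we have $\dot\eta=0$ and $\dot\xi<0$, so $(G-\theta\kappa F)^{\cdot}>0$.

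(b) Along an escaping solution, $u$ and $v$ increase and $v\le\theta u$. So $u\to\infty$ and $\eta=(1-\theta^2)u+\theta\xi\to\infty$. We show that $\dd\xi/\dd u=\theta-\kappa F/G$ is eventually below a negative constant, which contradicts $\xi\ge0$.

Let $r>0$. Eventually, $G/F$ is at most a constant times $\e^{p\xi-r\eta}$, and
\[
p\xi-r\eta=(p-\theta r)\xi-r(1-\theta^2)u=-(r-\theta p)u-(p-\theta r)v .
\]
This tends to $-\infty$ if $p\le\theta r$, and also if $p>\theta r$ and $r>\theta p$. If $r=\theta p$, then $p>\theta r$, so $G/F$ is bounded. Then $\dd v/\dd u=\kappa F/G$ forces $v\to\infty$. In all cases $G/F\to0$.

Let $r=0$, so $F\to1/s$. The claim is clear if $\theta s\sup G<\kappa$. Otherwise, $p=0$ and $\theta s/q=\kappa\ge1$. Then $\dot\xi=\frac\theta q(\e^{-s\eta}-\e^{-q\xi})$ and $s\eta-q\xi=s(1-\theta^2)u+(\theta s-q)\xi\to\infty$. Thus $\xi$ eventually decreases and is bounded, and the claim follows again.
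\end{proof}

Assume that no solution escapes, and let $h>0$. The solution starting at $(0,-h)$ may complete a \emph{turn}, that is, pass through the four quadrants and return to a point $(0,-R(h))$. Otherwise, it converges to the origin within one quadrant, and we set $R(h)=0$.

\begin{lem}\label{turn}
Assume that $\kappa\ge1$ and that no solution escapes. Then the origin is globally stable if and only if $R(h)<h$ for all $h>0$.
\end{lem}

\begin{proof}
If $R(h)\ge h$, the turn and the segment between its endpoints enclose a neighborhood of the origin that the solution never enters. Conversely, let $R(h)<h$ for all $h$. Then all solutions are bounded, and there is no periodic orbit. The origin is asymptotically stable, also for $\kappa=1$, where all nearby solutions complete turns. Now apply the Poincar\'e-Bendixson theorem.
\end{proof}

If $R(h)\ge h$, the flux out of the enclosed region is non-negative. So the Bendixson-Dulac test rules out such turns as well as periodic orbits.

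\subsection{The explicit cases: Theorem \ref{main} (ii) and Corollary \ref{cor}}

Let $\Phi(\xi)=\int_0^\xi G$ and $\Psi(\eta)=\int_0^\eta F$, and let $Z=1+pq\,\Phi$ and $W=1+rs\,\Psi$. Then
\begin{equation}\label{ZW}
Z+pG=\e^{p\xi},\qquad Z-qG=\e^{-q\xi},\qquad G'=Z+(p-q)G,
\end{equation}
and likewise for $W$ and $F$. For the vector field $V$ of \eqref{nf} and $E=\e^{\theta(r-s)v-\theta(p-q)u}$, we obtain
\begin{equation}\label{dulac}
\dive(EV)=\theta E\,(Z-\kappa W).
\end{equation}
As in \cite[Section 4.5]{BHM}, the monomial $E$ is chosen to make $\dive(EV)/E$ stationary at the equilibrium.

Let the exponents be admissible with $pq\le0$. By Lemma \ref{escape}, global stability requires $\kappa\ge1$ and, if $r=0$, also $\theta sG<\kappa$ on $\R$. For $p<0$, we have $\max G=|p|^{|p|/(p+q)}q^{-q/(p+q)}$. For $p=0$, the supremum $1/q$ is not attained. The case $s=0$ is symmetric.

Under these necessary conditions, no solution escapes, and $Z\le1\le\kappa W$. If $\kappa=1$ and $pq=rs=0$, the divergence \eqref{dulac} vanishes and the origin is a center. Otherwise, the divergence is negative almost everywhere, and Lemma \ref{turn} gives global stability. This proves Theorem \ref{main} (ii).

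In Corollary \ref{cor}, $(a_1,b_1,a_3,b_3)=(\alpha-1,-\beta,-1,1-\beta)$ and $D=\alpha\beta-\alpha+1$. The case $a_1b_3\le0$ gives the first item. For $\alpha<1<\beta$, we have $\det C>a_3+b_3$, so the first two conditions in \eqref{A1} do not both hold, and Lemma \ref{escape} applies. For $\alpha>1>\beta$, we have $pq<0$, and \eqref{A1'} reduces to $\beta\ge\alpha-1$. If $\beta>\alpha-1$, then $r,s>0$. If $\beta=\alpha-1$, then $r=0$, and the second bound in (ii) equals $(1-\beta)^{1/\beta}<1$. In both cases the criterion is $\kappa\ge1$.

\subsection{Monotonicity in the rate constants}

\begin{lem}\label{mono}
Assume $p,q>0$, $r\ge\theta p$, and $s\ge\theta q$. For each $h>0$, the function $\kappa\mapsto R(h)$ is continuous and non-increasing on $[1,\infty)$, and strictly decreasing where it is positive.
\end{lem}

\begin{proof}
By Lemma \ref{escape}, no solution escapes. We use the analytic coordinates
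\[
X=\sign(\xi)\sqrt{2\Phi(\xi)/\kappa},\qquad Y=\sign(\eta)\sqrt{2\Psi(\eta)} .
\]
On the $\eta$-axis, they do not depend on $\kappa$. The functions $\gamma_1=G/(\kappa X)$ and $\gamma_2=F/Y$ are smooth and positive. After division by $\kappa\gamma_1\gamma_2$, the vector field becomes
\[
U=\big(\theta\tau X-Y,\ X-\theta Y/\tau\big),\qquad \tau=\gamma_1/\gamma_2 .
\]

We claim that $\partial_\kappa\tau<0$ for fixed $(X,Y)$ with $X\ne0$. Since $GG''-G'^2=-\e^{(p-q)\xi}<0$, the ratio $G'/G$ decreases on $(0,\infty)$. Hence, for $\xi>0$,
\[
G(\xi)=\int_0^\xi G'>\frac{G'(\xi)}{G(\xi)}\,\Phi(\xi).
\]
So $|G|/\Phi$ has a negative derivative with respect to $|\xi|$. The same holds for $\xi<0$, by the half-turn. Now $\gamma_1=|X|\,|G|/(2\Phi)$, and $|\xi|$ increases with $\kappa$ for fixed $X$. This proves the claim. Consequently, for $X\ne0$,
\[
\det(U,\partial_\kappa U)=-\theta\,\partial_\kappa\tau\,\big(X^2-2\theta XY/\tau+Y^2/\tau^2\big)>0 .
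\]

Along a turn, let $z$ be the derivative of the solution with respect to $\kappa$. Then $\omega=\det(U,z)$ satisfies $\omega(0)=0$ and $\dot\omega=\omega\dive U+\det(U,\partial_\kappa U)$. So $\omega>0$ at the return point $(0,Y)$. There $\omega=|Y|\,\dd Y/\dd\kappa$ and $Y<0$. Thus $R(h)$ is smooth with negative derivative where it is positive.

If $R(h)=0$, the origin is a stable node. For nearby $\kappa$, the solution then enters a small forward invariant neighborhood of the origin before it completes a turn. So $R(h)$ is continuous there too, and the lemma follows.
\end{proof}

\subsection{Precluding large turns: Theorem \ref{main} (i) and (iii)}\label{sec:large}

Assume $p,q>0$, $r\ge\theta p$, and $s\ge\theta q$. We use the variables $x=\e^{-(s+\theta p)u}$ and $y=\e^{-(p+\theta s)v}$, which need not be the original ones. Since $x\e^{p\xi}=y\e^{-s\eta}$, the ODE \eqref{nf} is orbitally equivalent to
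\begin{equation}\label{L}
\dot x=a-1,\qquad \dot y=K(1-b),\qquad a=x^my^{-\sigma},\quad b=x^{-\rho}y^n,
\end{equation}
where now $K=\kappa m/n$ and
\[
m=\frac{\theta(p+q)}{s+\theta p},\qquad \rho=\frac{r+s}{s+\theta p},\qquad \sigma=\frac{p+q}{p+\theta s},\qquad n=\frac{\theta(r+s)}{p+\theta s}.
\]
We have
\begin{equation}\label{ineq}
0<m\le1\le\rho,\qquad m<\sigma,\qquad 0<n<\rho,
\end{equation}
and expanding gives
\begin{equation}\label{id}
(\rho-1)(1-m)(n+\sigma-1)-(\sigma-1)(1-n)(m+\rho-1)=\frac{\theta(1-\theta^2)(p+q)(r+s)(rs-pq)}{(s+\theta p)^2(p+\theta s)^2}.
\end{equation}

A turn starts on the nullcline $a=1$ at $x=H_0$. It consists of four monotonic arcs, ending at $y=H_1$, $x=1/H_2$, $y=1/H_3$, and $x=H_4$, respectively, where all $H_i>1$. Let $\ell_\gamma(t)=(t^\gamma-1)/\gamma$ and $\ell_0=\ln$. We fix $K_0>0$ and consider $K\ge K_0$. The constants in $\lesssim$ depend only on $K_0$ and the exponents.

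\begin{lem}\label{est}
Every turn of \eqref{L} with \eqref{ineq} satisfies
\begin{gather}
H_1\lesssim KH_0,\qquad \ell_{\rho-1}(H_2)\lesssim1+\ell_{1-n}(H_1)/K,\label{e12}\\
H_3^n\le H_2^\rho,\qquad \ell_{1-m}(H_4)\lesssim1+\ell_{\sigma-1}(H_3)/K,\label{e34}\\
H_3^{n+\sigma-1}\lesssim KH_2^{m+\rho-1}\quad\text{if } n\le1\le\sigma.\label{e5}
\end{gather}
Turns with bounded $H_0$ lie in a compact set independent of $K$. For large $K$, they satisfy $H_4<H_0$.
\end{lem}

\begin{proof}
On the first arc, $a,b\le1$. Where $a\ge\frac12$, we have $y\lesssim H_0$, since $m<\sigma$. After the last such point, $|\dd y/\dd x|\le2K$. This bounds $H_1$.

On the second arc, $a\le1\le b$. Where $b\le2$, we have $x\gtrsim1$, since $mn<\rho\sigma$. After the last such point, $\dd x/\dd y\le2/(Kb)$. The arc ends at $y=H_2^{-m/\sigma}$, so separating variables gives
\[
\ell_{\rho-1}(H_2)\lesssim1+\big(\ell_{1-n}(H_1)+\ell_{n-1}(H_2^{m/\sigma})\big)/K .
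\]
By \eqref{ineq}, the last term is $o(\ell_{\rho-1}(H_2))$ as $H_2\to\infty$, and it can be absorbed.

The third arc has $a,b\ge1$ and $x\ge1/H_2$, and it ends where $b=1$. So $H_3^n\le H_2^\rho$. Let $n\le1\le\sigma$. Where $a\le2$, we have $y^{1-n-\sigma}\lesssim H_2^m$. After the last such point, $|\dd y/\dd x|\le2Kb/a$, and separating variables gives \eqref{e5}.

On the fourth arc, $b\le1\le a$. Where $b\ge\frac12$, we have $x\lesssim1$. After the last such point, $\dd x/\dd y\le2a/K$. Hence
\[
\ell_{1-m}(H_4)\lesssim1+\big(\ell_{\sigma-1}(H_3)+\ell_{1-\sigma}(H_4^{m/\sigma})\big)/K,
\]
and the last term is absorbed as before.

Finally, $H_1\le H_0^{\rho/n}$. So if $H_0$ is bounded, all $H_i$ are bounded independently of $K$. On the resulting rectangle, the divergence $ma/x-Knb/y$ is negative for large $K$.
\end{proof}

\begin{lem}\label{large}
Assume that the exponents are admissible and $pq>0$.
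\begin{enumerate}[\rm(a)]
\item The origin is globally stable for large $\kappa$.
\item If $pq<rs$, or if $(r,q)=\theta(p,s)$ and $p<s$, then for every $\kappa>0$ all solutions are bounded forward in time.
\end{enumerate}
\end{lem}

\begin{proof}
No solution escapes. By Lemmas \ref{turn} and \ref{est}, it suffices to show that $H_4\ge H_0$ implies $H_0\lesssim1$. We need this for large $K$ in (a), and for all $K\ge K_0$ in (b). Using the half-turn, we may assume $(s,p)\ne\theta(q,r)$.

If $\sigma<1$ or $n>1$, then \eqref{e12} and \eqref{e34} give $H_4\lesssim1$. So let $n\le1\le\sigma$.

First, let $\rho>1>m$. If $n=1$ or $\sigma=1$, then \eqref{e12} and \eqref{e34} bound $H_4$ by a power of $1+\ln H_0$. Otherwise, \eqref{e12}--\eqref{e5} give $H_2^{\rho-1}\lesssim H_0^{1-n}$ and
\[
H_4^{1-m}\lesssim1+K^{-n/(n+\sigma-1)}H_0^{(1-m)\zeta},\qquad \zeta=\frac{(\sigma-1)(1-n)(m+\rho-1)}{(\rho-1)(1-m)(n+\sigma-1)} .
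\]
By \eqref{id}, $\zeta\le1$, with strict inequality if $pq<rs$. The claim follows.

Now let $\rho=1$ or $m=1$, that is, $r=\theta p$ or $s=\theta q$. Then \eqref{id} forces $pq=rs$, and hence $(r,q)=\theta(p,s)$. Thus $\rho=\sigma=1$, $m,n<1$, and $m/n=(p+\theta s)^2/(s+\theta p)^2$. From \eqref{e12} and \eqref{e34},
\[
H_4^{1-m}\lesssim1+K^{-1-n}H_0^{1-n}.
\]
Admissibility gives $p\le s$, that is, $m\le n$, and this inequality is strict in (b). The claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If one of the first two conditions in \eqref{A1} fails, Lemma \ref{escape} (a) applies. Otherwise, $pq>rs$ or a case in \eqref{A2} occurs, and $p,q,r,s>0$. If $pq>rs$, then $\theta rq\le rs<pq$ and $\theta sp\le rs<pq$, so $\theta r<p$ and $\theta s<q$.

In all these cases, the reversed system satisfies the hypotheses of Lemma \ref{large} (b), up to a half-turn. So all solutions of \eqref{nf} are bounded backward in time. A globally stable equilibrium attracts compact sets uniformly, and hence its system has no other bounded complete orbit. Thus the origin is not globally stable.
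\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Lemmas \ref{turn}, \ref{mono}, and \ref{large}, the values of $\kappa$ with global stability form an unbounded interval with left endpoint $\bar\kappa\in[1,\infty)$. If $1\le\kappa<\bar\kappa$, then $R(h)\ge h$ for some $h$. By continuity, $R(h)=h$ at some parameter in $[\kappa,\bar\kappa]$. Hence $\bar\kappa=\kappa^*$. At $\kappa^*$, continuity gives $R(h)\le h$ for all $h$, and the last assertion follows from Lemma \ref{turn}.
\end{proof}

\subsection{Precluding periodic solutions: Proposition \ref{one}}

We rule out periodic orbits for $\kappa>1$. We choose a number $\nu$ and let $\nu'=(\theta\nu-1)/(\nu-\theta)$.

Under the first condition, let $\nu=\min(\nu_+,1/\theta)$. Then $\nu>\theta$ and $-\nu_-\le\nu'\le0$, so $\nu\cI\subseteq\cJ$ and $\nu'\cI\subseteq\cJ$. Under the second condition, choose $\nu=\pm1$ with $\nu(p-q)=r-s$. Then $\nu'=-\nu$. The intervals $\nu\cI$ and $\cJ$ have the same midpoint, and $pq\le rs$ gives $\nu\cI\subseteq\cJ$.

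Consider a segment, possibly a point, on a level line of $w=u-\nu v$. Let $\langle\cdot\rangle$ be the average over it with weight $E$. We claim that
\begin{equation}\label{chord}
\langle G\rangle=\nu\kappa\langle F\rangle\quad\text{implies}\quad\langle Z\rangle<\kappa\langle W\rangle .
\end{equation}
For an interval $\mathcal L\ni0$, let $[\varphi]_{\mathcal L}$ be the value at $t=0$ of the linear interpolant of $\varphi(t)$ at the endpoints of $\mathcal L$. As $\mathcal L$ grows, this value increases for convex $\varphi$ and decreases for concave $\varphi$.

Let $(\xi_0,\eta_0)$ be the midpoint of the segment. On the segment, $\xi-\xi_0=\nu'(\eta-\eta_0)$. The function $\Lambda(t)=\ln\langle\e^{t(\eta-\eta_0)}\rangle$ is convex, and $[\Lambda]_{\nu'\cI}\le[\Lambda]_{\cJ}$. Under the second condition, this holds because $E$ is constant on the segment, so that $\Lambda$ is even. Let $z=\kappa\langle F\rangle$. Averaging \eqref{ZW} and its analogue for $W$ gives
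\[
[\ln(\langle Z\rangle+tz)]_{\nu\cI}=[\Lambda]_{\nu'\cI}<\ln\kappa+[\Lambda]_{\cJ}=[\ln(\kappa\langle W\rangle+tz)]_{\cJ}\le[\ln(\kappa\langle W\rangle+tz)]_{\nu\cI},
\]
and \eqref{chord} follows.

Suppose that there is a periodic orbit. We have $\dot w=G-\nu\kappa F$, and $G$ and $F$ are increasing bijections of $\R$. On the curve $\dot w=0$,
\[
\ddot w=\kappa F\,\big((\theta\nu-1)G'-\nu(\nu-\theta)\kappa F'\big),
\]
and the bracket is negative. So the two branches of this curve issuing from the origin are transversal to the flow, and the orbit meets each exactly once. Hence $w$ has just two critical points on the orbit, with values $w_-<w_+$. Each intermediate level line meets the interior of the orbit in one segment.

Let $N(w)=\int E\,(G-\nu\kappa F)\,\dd v$ be the flux through this segment. By \eqref{dulac} and the divergence theorem, $N'(w)=\theta\int E\,(Z-\kappa W)\,\dd v$. Apply \eqref{chord} to the two critical points. It shows that $N'<0$ near both ends of $(w_-,w_+)$. Since $N(w_\pm)=0$, there is an interior zero of $N$ with $N'\ge0$. This contradicts \eqref{chord}.

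\subsection{Asymptotics of the threshold: Theorem \ref{asy}}

The ODE \eqref{odeK} is now \eqref{L} with $\rho=1$ and $\sigma=1-\eps$. We have $pq=m^2(1-n)(n-mn-\eps)/D^2>0$ and $d_1=-\eps m(1-n)<0$. By \eqref{A1'}, the exponents are admissible. The constants in the proof of Lemma \ref{est} are uniform for small $\eps$. Below, $c$ denotes positive constants independent of $\eps$.

For $h>0$, we substitute $x=hP$ and $y=KhQ$ and rescale time. This gives
\begin{equation}\label{PQ}
\dot P=a-1,\qquad \dot Q=1-b,\qquad a=\eps A\,P^mQ^{\eps-1},\quad b=\eps B\,Q^nP^{-1},
\end{equation}
where $\eps A=h^{m+\eps-1}K^{\eps-1}$ and $\eps B=h^{n-1}K^n$. The map $(h,K)\mapsto(A,B)$ is a bijection of $\R_+^2$, and
\begin{equation}\label{K}
(\Delta-\eps)\ln K=(m-n+\eps)\ln\tfrac1\eps+(1-m-\eps)\ln B-(1-n)\ln A .
\end{equation}

\subsubsection{Locating the periodic orbits}

\begin{lem}\label{loc}
Consider a periodic orbit with $K\gtrsim\eps^{-(m-n)/\Delta}$. For a suitable $h$, it passes through $(P,Q)=(\frac12,\frac12)$, and $A\asymp B\asymp1$ and $\ln(1/Q)\lesssim1/\eps$ along the orbit.
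\end{lem}

\begin{proof}
Since $K\to\infty$, Lemma \ref{est} shows that $H_0=H_4\to\infty$. By \eqref{e12} and \eqref{e34},
\[
\ln H_3\lesssim1+K^{-n}H_0^{1-n},\qquad H_0^{1-m}\lesssim K^{-1}\min(1/\eps,\ln H_3).
\]
Thus $K^{1+n}\lesssim H_0^{m-n}$ and $H_0^{1-m}\lesssim1/(\eps K)$. With the assumption on $K$, this gives $K\asymp\eps^{-(m-n)/\Delta}$, $H_0\asymp\eps^{-(1+n)/\Delta}$, and $\ln H_3\lesssim1/\eps$. So the asserted bounds hold for every $h\asymp H_0$.

For $h=H_0$, the turn starts at $P=1$ and $Q\asymp\eps$. As long as $Q\le P$ and $P\ge\frac14$, we have $b=O(\eps)$, $-1\le\dot P\le0$, and $\dot Q\ge\frac12$. So the orbit meets the diagonal at some $P\in[\frac14,1]$. It remains to multiply $h$ by $2P$.
\end{proof}

\subsubsection{The closing condition}

For $0<t<1$, let
\[
j_t=\int_0^{1/2}\frac{\tau^t}{1-\tau}\,\dd\tau,\qquad l_t=\int_0^{1/2}\frac{(1-\tau)^t-1}{\tau}\,\dd\tau-\ln2 .
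\]
Substituting $1-\tau$ for $\tau$ in $l_t$ shows that $j_t+l_t=-\chi(t)$. Fix $N\ge3/(1-m)$.

\begin{lem}\label{pass}
Let $A\asymp B\asymp1$, and consider the solution of \eqref{PQ} through $(\frac12,\frac12)$. Assume $(1-m)A\ge1+c$, or assume $\ln(1/Q)\lesssim1/\eps$ along the solution. Then it reaches a point $(\e^{-S/\eps},\eps^N)$ forward in time and a point $(\eps^N,\e^{-T/\eps})$ backward in time, where $S\asymp T\asymp1$ and
\begin{align}
BS&=\frac1{1-n}+\eps(Aj_m-Bl_n)+o(\eps),\label{fw}\\
A(1-\e^{-T})&=\frac1{1-m}+\eps(Bj_n-Al_m)+o(\eps).\label{bw}
\end{align}
The solution is periodic if and only if a continuous function of $(A,B)$ of the form
\begin{equation}\label{cl}
mS-(n-\eps)T-\eps\ln\frac{mA}{nB}+o(\eps)
\end{equation}
vanishes. The error terms are uniform.
\end{lem}

\begin{proof}
We follow the forward solution for the more general terms
\[
a=\eps AP^mQ^{\eps_1-1},\qquad b=\eps BQ^nP^{\eps_2-1},
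\]
without using $n<m$. The case $(\eps_1,\eps_2)=(\eps,0)$ is \eqref{PQ}. The case $(0,\eps)$ gives the backward solution of \eqref{PQ}, after interchanging $(P,A,m)$ and $(Q,B,n)$.

\emph{Step 1: $P\ge\eps^3$.} While $Q\asymp1$, we have $a=O(\eps)$ and $b=O(\eps/P)$. So $P$ decreases, and $\dd(P+Q)/\dd P=(b-a)/(1-a)$. Hence $P+Q=1+O(\eps|\ln\eps|)$ down to $P=\eps^3$. Inserting this into $a$ and $b$ and integrating again, we find at $P=\eps^3$ that
\[
Q=1+\eps(Aj_m-Bl_n)+\eps B\ln P+O(\eps^2\ln^2\eps).
\]
Therefore the function $\Theta=Q^{1-n}/(1-n)-\eps B\,\ell_{\eps_2}(P)$ has there the value
\begin{equation}\label{Theta}
\Theta=\frac1{1-n}+\eps(Aj_m-Bl_n)+o(\eps).
\end{equation}

\emph{Step 2: $P\le\eps^3$ and $Q\ge\eps^N$.} We have
\[
\frac{\dd\Theta}{\dd Q}=Q^{-n}\,\frac{ab-1}{b-1}.
\]
For $Q\ge\frac12$, we have $a+1/b=o(\eps)$. So $P$ and $Q$ decrease, and \eqref{Theta} persists. At $Q=\frac12$, it implies $P\le\e^{-c/\eps}$. Afterwards, $a+1/b\le\e^{-c/\eps}$, so \eqref{Theta} still persists.

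Moreover, $\ln(1/P)\lesssim1/\eps$ throughout. For $\eps_2=0$, this follows from \eqref{Theta}. For $\eps_2=\eps$, it follows from \eqref{Theta} and the hypothesis, since $-\eps B\ell_\eps(P)=B(1-P^\eps)$. So the solution reaches $Q=\eps^N$ at some $P=P_1$ with $\ln(1/P_1)\asymp1/\eps$. There $Q^{1-n}=o(\eps)$, and \eqref{Theta} gives \eqref{fw} and \eqref{bw}.

\emph{Step 3: $aQ\le bP$.} This inequality holds at the end of Step 2. Let
\[
\Omega=\frac{\eps A\,Q^{\eps_1-n}}{n-\eps_1}+\frac{\eps B\,P^{\eps_2-m}}{m-\eps_2},\qquad\text{so that}\qquad\dot\Omega=P^{-m}Q^{-n}(b-a).
\]
We follow the solution as long as $aQ\le bP$ and $P_1^2\le P\le P_1^{1/2}$. In this region, $\Omega\asymp\eps P^{\eps_2-m}$ and $Q^{n-\eps_1}\gtrsim P^{m-\eps_2}$. Hence $|\ln Q|\lesssim1/\eps$ and $b\ge aQ/P\ge\e^{c/\eps}$. So $Q$ decreases, and
\[
\Big|\frac{\dd\ln\Omega}{\dd\ln Q}\Big|\lesssim\frac{(a+b)Q}{b^2P}\le\frac1b+\frac Q{bP}\lesssim\e^{-c/\eps}+\frac{Q^{1-n}}{\eps}.
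\]
Since $Q\le\eps^N$, the total change of $\ln\Omega$ is $o(1)$. In particular, $P\asymp P_1$, and the solution leaves the region through the curve $aQ=bP$. At that point, $Q$ is exponentially small, $a,b>1$, and
\[
\Omega=(1+o(1))\,\eps B\,P_1^{\eps_2-m}/(m-\eps_2).
\]

Thus the forward and the backward solution of \eqref{PQ} both reach the arc $\{aQ=bP,\ a>1,\ b>1\}$. The respective values of $\Omega$ are
\[
\Omega_+=(1+o(1))\,\frac{\eps B}m\,\e^{mS/\eps},\qquad \Omega_-=(1+o(1))\,\frac{\eps A}n\,\e^{(n-\eps)T/\eps}.
\]
The arc is an increasing curve, along which $\Omega$ is strictly monotonic. It is transversal to the flow, since $\dot P>0>\dot Q$ on it, and so a periodic orbit meets it only once. Hence the solution is periodic if and only if $\eps\ln(\Omega_+/\Omega_-)$ vanishes. This is the function \eqref{cl}.
\end{proof}

\subsubsection{Maximizing over the periodic orbits}

For a periodic orbit as in Lemma \ref{pass}, we solve \eqref{fw}--\eqref{cl} for $A$ and $B$ in terms of $T$:
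\begin{align*}
\ln A&=\ln A_0+\eps(1-m)(B_0j_n-A_0l_m)+o(\eps),\\
\ln B&=\ln B_0+\eps(1-n)(A_0j_m-B_0l_n)+\frac\eps n\Big(1-\frac1T\ln\frac{mA_0}{nB_0}\Big)+o(\eps).
\end{align*}
Inserting this into \eqref{K} and using $j_t+l_t=-\chi(t)$, we obtain
\begin{equation}\label{KT}
\ln K=\frac{m-n+\eps}{\Delta-\eps}\ln\frac1\eps+f(T)+\eps g(T)+o(\eps).
\end{equation}

For the lower bound, let $A=A_0(T^*)$, so that $(1-m)A>1$. Let $B$ vary between $\frac12B_0(T^*)$ and $2B_0(T^*)$. By \eqref{bw}, $T=T^*+O(\eps)$. The function \eqref{cl} equals $m/((1-n)B)-nT^*+o(1)$ and changes sign. So there is a periodic orbit with $T=T^*+O(\eps)$. Since $f'(T^*)=0$, \eqref{KT} gives the lower bound for $K^*$.

For the upper bound, we therefore need only consider periodic orbits with $K\gtrsim\eps^{-(m-n)/\Delta}$. By Lemmas \ref{loc} and \ref{pass}, they satisfy \eqref{KT} with $T$ in a fixed compact subset of $(0,\infty)$. On this set, $f+\eps g\le f(T^*)+\eps g(T^*)+o(\eps)$. This proves Theorem \ref{asy}.

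\subsection{Nonexistence of an explicit criterion: Theorem \ref{undef}}

We use two known results.
\begin{itemize}
\item A function of $m$ that is definable in $\R_{\exp}$ on an interval is, on some subinterval, a coordinate of a smooth solution $z(m)\in\R^d$ of $d$ polynomial equations in $m,\e^m,z_i,\e^{z_i}$ whose Jacobian matrix with respect to $z$ is invertible \cite{W,JW}.
\item The Gamma function satisfies no nontrivial algebraic differential equation \cite{H}.
\end{itemize}
In the first statement, implicit differentiation shows that the field generated over $\R$ by $m,\e^m,z_i,\e^{z_i}$ is closed under $\dd/\dd m$. This field has finite transcendence degree, so the function satisfies an algebraic differential equation.

Suppose that the set in Theorem \ref{undef} is definable, and fix $n=\frac12$. Infima and limits preserve definability. So $K^*$ is a definable function of $(m,\eps)$. The functions $T^*$ and $f(T^*)$ of $m$ are definable, and by Theorem \ref{asy}, so is $g(T^*)$. In $g(T^*)$, the coefficient of $\chi(m)$ is definable and non-zero, and all other terms are definable. Hence $\chi$ is definable on $(\frac12,1)$ and satisfies an algebraic differential equation on a subinterval. But $\chi(m)=\Gamma'(1+m)/\Gamma(1+m)-\Gamma'(1)$. By analytic continuation, $\Gamma$ satisfies an algebraic differential equation, a contradiction.

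For the second assertion, fix $m,n,\eps$ and let $a_3=-\rho$. By \eqref{A1'}, the exponents remain admissible with $pq>0$ for $\rho\ge1$ close to $1$. It suffices to show that $K^*(\rho)\to K^*(1)$ as $\rho\downarrow1$, since then $K^*(1)$ is again definable.

Let $m/n<K<K^*(1)$. By Lemma \ref{mono}, the system with $\rho=1$ has a turn with $H_4>H_0$, and such a turn persists for nearby $\rho$. Now let $K>K^*(1)$. Since $\sigma<1$, Lemma \ref{est} confines all turns with $H_4\ge H_0$ to a compact set, uniformly for $\rho$ close to $1$. For $\rho=1$, this set is attracted by the equilibrium, which is hyperbolic. The same then holds for nearby $\rho$, so no such turn exists. Hence $K^*(\rho)\to K^*(1)$, and Theorem \ref{undef} is proved.

\end{document}
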